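\documentclass[12pt]{amsproc}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{theorem}[thm]{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{addendum}[thm]{Addendum}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\newtheorem{definition}[thm]{Definition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{assumptions}[thm]{Assumptions}
\newtheorem{examples}[thm]{Examples}
\numberwithin{equation}{section}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sM}{{\mathcal M}}
\newcommand{\sN}{{\mathcal N}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\bP}{{\mathbb P}}
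\newcommand{\V}{{\mathbb V}}
\newcommand{\W}{{\mathbb W}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Fil}{{\rm Fil}}
\newcommand{\ord}{{\rm ord}}
\begin{document}
\title[Families of hypersurfaces]{Finiteness of families of hypersurfaces
and Sebastiani--Thom sums}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction}

Let $Y$ be a non-singular complex projective curve, $S\subset Y$ a finite set and $U=Y\setminus S$. Fix $n\geq 1$ and $d\geq 3$, and write $N=n+2$. A smooth family over $U$ of hypersurfaces of degree $d$ in $\bP^{n+1}$ induces a morphism
$$\varphi:U\to M_{d,n}$$
to the moduli scheme of non-singular hypersurfaces up to projective equivalence. The Shafarevich problem asks whether the number of non-constant such morphisms is finite, as it is for families of curves by \cite{Par} and \cite{Ara}.

In general it is not. If the equation is a Sebastiani--Thom sum $F_1(x)+F_2(w)$ in disjoint sets of variables, and if $F_1$ has constant coefficients, one can vary $F_1$ without moving the singular fibres. We will show, for a class of families which exists in all dimensions and degrees, that this is the only way in which finiteness fails.

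\begin{definition}\label{def} \
\begin{enumerate}
\item[i.] A \emph{regular family} over $(Y,S)$ is given by a locally free sheaf $\sE$ of rank $N$ on $Y$, an invertible sheaf $\sM$, and a section $F$ of $S^d(\sE)\otimes\sM$. We require that the zero scheme $X\subset\bP(\sE)$ of $F$ is a non-singular divisor, and that $f:X\to Y$ is smooth over $U$ and has at least one singular fibre. The family is \emph{nef}, or \emph{ample}, if the divisor $X$ is.
\item[ii.] A singular point of a fibre, with local equation $g(u)=0$, is \emph{$d$-determined} if $|dg(u)|\geq c\,|u|^{d-1}$ near $u=0$, for some $c>0$.
\item[iii.] The family has a \emph{constant summand} if there is a non-singular form $F_1\in\C[x_1,\ldots,x_r]$ of degree $d$, with $2\leq r<N$ and $(r,d)\neq(2,3)$, such that all but finitely many fibres have, in suitable coordinates, an equation
$$F_1(x_1,\ldots,x_r)+F_2(w_1,\ldots,w_{N-r})=0 .$$
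Here $F_2$ may depend on the fibre.
\end{enumerate}
\end{definition}

The conditions on $r$ just say that $F_1$ has moduli. The inequality in ii) is the classical criterion for the $d$-jet of $g$ to determine its topological type (see \cite{Te2}). It holds for all ordinary multiple points of the fibres, for semi-quasihomogeneous singularities with weights in $[1/d,1/2]$, and whenever the Milnor number is less than $d$.

\begin{theorem}\label{finite}
For given $Y$, $S$, $n$ and $d$ there are only finitely many morphisms $\varphi:U\to M_{d,n}$ induced by regular families of one of the following two types.
\begin{enumerate}
\item[a.] The family is ample.
\item[b.] The family is nef, the singular points of its fibres are $d$-determined, and it has no constant summand.
\end{enumerate}
\end{theorem}

\begin{examples}\label{examples} \
\begin{enumerate}
\item[i.] Every regular family in $\bP^{n+1}\times Y$ is ample. This includes all pencils with non-singular base locus, whatever their singular members are.
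\item[ii.] Take a non-singular hypersurface in $\bP^{n+2}$ and a pencil of hyperplanes whose axis is transversal to it. The hyperplane sections form a regular family with $\sE=\sO^{\oplus N-1}\oplus\sO(1)$ and $\sM=\sO$. It is nef and not ample.
\item[iii.] Start with a nef family $F_2$ with $\sM=\sO_Y$ and with $d$-determined singular points, for example with nodes. For each non-singular form $F_1$ in $r$ new variables, $F_1+F_2$ is again regular and nef, with $d$-determined singular points. So constant summands have to be excluded in \ref{finite}, b).
\end{enumerate}
\end{examples}

Part b) of Theorem \ref{finite} comes from a description of the families which move.

\begin{theorem}\label{structure}
Let $T$ be a non-singular irreducible curve, and let $(\sE,\sM,F)$ be given on $Y\times T$. Assume that for each $s\in T$ the restriction to $Y\times\{s\}$ is a nef regular family over $(Y,S)$ with $d$-determined singular points. Assume that the induced morphism $\varphi_s:U\to M_{d,n}$ is not independent of $s$.

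Then there are dominant morphisms of curves $U'\to U$ and $T'\to T$, and non-singular forms $F_{1,s}(x)$ for $s\in T'$ and $F_{2,t}(w)$ for $t\in U'$, in disjoint non-empty sets of variables, such that the fibre over a general point $(t,s)\in U'\times T'$ is projectively equivalent to
$$F_{1,s}(x)+F_{2,t}(w)=0 .$$
The forms $F_{1,s}$ vary in moduli.
\end{theorem}

Part a) extends to complete intersections. Among them are the manifolds with ample cotangent bundle constructed in \cite{BD} and \cite{Xie}.

\begin{theorem}\label{ample}
Let $\sE$ be locally free of rank $n+c+1$ on $Y$. Let $X\subset\bP(\sE)$ be a non-singular complete intersection of $c$ ample divisors of relative degrees $d_j\geq 2$, smooth over $U$. Assume either that $n\geq2$ and $\sum d_j\geq n+c+1$, or that $c=1$, $d_1\geq3$ and $(n,d_1)\neq(2,3)$.

Then $X\to Y$ is rigid over $U$. That is, if $T$ is a non-singular irreducible curve, and if a smooth family of complete intersections over $U\times T$ restricts to the given one over $U\times\{0\}$, then for each $t\in U$ all fibres over $\{t\}\times T$ are projectively equivalent.
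\end{theorem}

For canonically polarized manifolds the families over $U$ are bounded, by \cite{KL}, so the open part of the Shafarevich problem is rigidity. Viehweg and Zuo proved in \cite{VZ1} that a family is rigid if the $n$-th wedge product of its Kodaira--Spencer class $\xi$ is non-zero (see also \cite{Kov} and \cite{LTYZ}). They pointed out that this condition is hard to verify. It is not necessary, either. A general pencil of quartic surfaces $aw^4+G(x_1,x_2,x_3)=0$ is covered by Theorem \ref{ample}. However $\wedge^2\xi=0$, since $w\mapsto iw$ fixes $\xi$ and acts by $-1$ on $H^2(\omega^{-1})$.

For Calabi--Yau manifolds Sun, Yu and Zuo \cite{SYZ} deduce rigidity from one singular point of a special type, such as a node. Chen, Hu, Sun and Zuo \cite{CHSZ} and Engel, Lin and Tayou \cite{ELT} prove finiteness for families of hypersurfaces in general position in $M_{d,n}$. These results do not describe the equations of the exceptional families. Non-rigid families of hypersurfaces, of Sebastiani--Thom type, were studied in \cite{VZ2}. Classifications of non-rigid families are known for K3 surfaces and abelian varieties (\cite{SZ}, \cite{SaMH}), where the period map is dominant. The theorems above need no assumption on the position of $\varphi(U)$ or on the monodromy.

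We do not obtain the classification for all families of hypersurfaces (see Problem \ref{problem}). Nor do we answer the question raised in \cite{VZ1}, whether ampleness of the cotangent bundle of the fibres forces $\wedge^n\xi\neq0$.

As in the work of Faltings \cite{Fal} and Peters \cite{Pet}, a deformation gives a flat endomorphism of a variation of Hodge structures. Together with M.~Saito's theory of Hodge modules this leads to Theorem \ref{ample} in Section \ref{sectample}. For Theorem \ref{structure} one has to get back from Hodge structures to equations, and we do this by means of the Legendre transform of $F$. Section \ref{sectgrad} shows how the gradient map detects Sebastiani--Thom sums. In Section \ref{sectconn} we use vanishing cycles to find coordinates in which the singular points do not move with $s$. In those coordinates the derivative of the Legendre transform with respect to $s$ has no poles on $Y$, and in Section \ref{sectleg} the positivity of $\sE$ forces $F$ to split.

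\section{Reduction to families over a product}\label{sectred}

We regard the sections of $\sE$ as linear forms, and $F$ locally as a function on the dual bundle $\sE^\vee$. Near a point $y\in S$ we write $t$ for a local coordinate on $Y$ vanishing at $y$. Recall that $X$ is nef (or ample) if and only if all locally free quotients of $\sE$ have slope at least (or larger than) $-\deg(\sM)/d$.

\begin{lemma}\label{bound}
The fibres of a regular family have isolated singularities, and
$$0<d\cdot\deg(\sE)+N\cdot\deg(\sM)\leq\#S .$$
\end{lemma}

\begin{proof}
Since $X$ is non-singular, the form $\partial_tF$ has no zero on the singular locus of a fibre. So this locus is finite. The discriminant of $F$ is a section of
$$\big(\det(\sE)^d\otimes\sM^N\big)^{(d-1)^{N-1}}.$$
As one sees by a small local perturbation of $F$, its order at $y$ is the sum of the Milnor numbers of the function $t$ on $X$ at the singular points of $f^{-1}(y)$. This sum is at most $(d-1)^{N-1}$, by B\'ezout's theorem for the partial derivatives of an affine equation of the fibre. It is positive for some $y$.
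\end{proof}

\begin{proof}[Proof of \ref{finite}, assuming \ref{structure} and \ref{ample}]
Twisting $\sE$, we may assume that $0\leq\deg(\sM)<d$. For a nef family all quotients of $\sE$ then have slope larger than $-1$, and $\deg(\sE)$ is bounded above by \ref{bound}. Such sheaves form a bounded family. Hence all triples $(\sE,\sM,F)$ in question occur in one family over a scheme $H$ of finite type.

Each of the conditions in \ref{def} defines a constructible subset of $H$. For iii) this follows from Chevalley's theorem. Condition ii) says that the $(d-1)$-st power of the maximal ideal is integral over the Jacobian ideal. This can be read off from a log resolution of the two ideals, which exists simultaneously over a dense open subset of any subvariety of $H$, after an \'etale base change.

So the points of type a), and those of type b), form finite unions of irreducible locally closed subvarieties. Two points of such a subvariety lie in the image of a non-singular irreducible curve $T$. It remains to see that $\varphi_s$ does not depend on $s\in T$. In case a) this is \ref{ample}, or Addendum \ref{cubic} for cubic surfaces. In case b) it follows from \ref{structure}, since otherwise the general member would have a constant summand.
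\end{proof}

In the proof of Theorem \ref{structure} we may replace $T$ by any curve dominating it, and $Y$ by a finite covering which is \'etale over $S$. Hence we can arrange the following.

\begin{assumptions}\label{assume} \
\begin{enumerate}
\item[a.] $\sM$ is trivial, $T$ is affine, and $\partial_s$ is a vector field on $T$ without zeros.
\item[b.] There is a subbundle $\sE_+\neq0$ of $\sE$ such that on each $Y\times\{s\}$ the sheaf $\sE_+$ is ample and $\sE_0=\sE/\sE_+$ is semistable of degree zero, or zero.
\item[c.] The singular points of the fibres form finitely many disjoint sections over $T$, with constant Milnor numbers. Each of them, lying over $y\in S$ say, lifts to a section $p$ of $\sE^\vee|_{\{y\}\times T}$ with
$$\partial_tF(p)=1 .$$
\end{enumerate}
\end{assumptions}

For a) choose a covering of $Y$ of degree $d$. After covering and shrinking $T$, the sheaf $\sM$ becomes a $d$-th power $\sL^d$, and we replace $\sE$ by $\sE\otimes\sL$. Then $\sE$ is nef and, by \ref{bound}, of positive degree on $Y\times\{s\}$. The Harder--Narasimhan filtration gives b). In c) the value $\partial_tF(p)$ does not depend on the trivialization of $\sE$, because the gradient of $F$ vanishes at $p$. It is non-zero, and we normalize it by extracting a $d$-th root.

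Given $p$, choose an algebraic trivialization of $\sE$ along $\{y\}\times T$ in which $p=(1,0,\ldots,0)$, and extend it locally to a neighborhood. With $u=(u_1,\ldots,u_{N-1})$ one has
\begin{equation}\label{local}
F(1,u;t,s)=g(u,s)+t\cdot\tau(u,t,s),\qquad \tau(0,0,s)=1 .
\end{equation}
We write $dg$ for the gradient with respect to $u$. The next lemma is a form of Teissier's idealistic Bertini theorem (see \cite{Te1}).

\begin{lemma}\label{bertini}
After shrinking $T$, for each $s\in T$ there is a constant $C$ with
$$|g|+|\partial_sg|\leq C\,|u|\,|dg|\qquad\text{near }u=0 .$$
\end{lemma}

\begin{proof}
Take a log resolution of the ideals ${\mathfrak m}=(u)$ and $J=(\partial g/\partial u_i)$ on $\C^{N-1}\times T$. Shrinking $T$, we may assume that $J$ has no other zeros near $\{0\}\times T$, and that each prime divisor $Q$ over $\{0\}\times T$ dominates $T$. We have to show that $g$ and $\partial_sg$ vanish along $Q$ to order at least $m=\ord_Q({\mathfrak m})+\ord_Q(J)$.

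At a general point of $Q$ choose coordinates $v_1,\ldots,v_{N-1},s$ with $Q=(v_1=0)$. Let $\partial'$ be the lift of $\partial_s$ which kills the $v_i$. Neither $v_1\partial_{v_1}$ nor $\partial'$ lowers $\ord_Q$. Since $g$ vanishes on $Q$,
$$\ord_Q(g)=\ord_Q(v_1\partial_{v_1}g)=\ord_Q(dg\cdot v_1\partial_{v_1}u)\geq m .$$
The same bound follows for $\partial_sg=\partial'g-dg\cdot\partial'u$.
\end{proof}

\section{The gradient map}\label{sectgrad}

In this section $E$ is a vector space of dimension $N$ and $F\in S^d(E)$ is a non-singular form. The gradient map
$$\gamma:E^\vee\to E,\qquad z\mapsto dF(z),$$
is finite and flat. A \emph{splitting} of $F$ is a decomposition $E=E_1\oplus E_2$ with $F=F_1+F_2$ and $F_i\in S^d(E_i)$. We allow $E_1=0$. The forms $F_i$ are again non-singular.

For a subspace $W\neq0$ of $E$ let
$$Z(F,W)\subset E\times W^\vee$$
be the image of the finite morphism $z\mapsto(\gamma(z),z|_W)$. It is known that a non-singular form without a non-trivial splitting is determined, up to a scalar, by its Jacobian ideal (see \cite{Wan}). We need a statement of a similar kind.

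\begin{proposition}\label{gradient}
Among the splittings of $F$ with $W\subset E_2$ there is a unique one with $E_2$ smallest. For this splitting the subvariety $Z(F,W)$ of $E\times W^\vee$ determines $F_2$ up to linear equivalence.
\end{proposition}

\begin{proof}
Let $P$ be the symmetric algebra of $E$ and $L$ its quotient field. Let $K\subset L$ be the subfield generated by $W$ and by the partial derivatives of $F$. Then $R=P\cap K$ is the normalization of the coordinate ring of $Z(F,W)$. The field $K$ is stable under the scaling action of $\C^*$. So $R$ is graded, and the normalized trace
$$\rho=[L:K]^{-1}\cdot{\rm Tr}_{L/K}:P\to R$$
is a projection which respects degrees. Put
$$E_1=\ker(\rho|_E)\qquad\text{and}\qquad E_2=R\cap E\supset W .$$
Choose bases $x_i$ of $E_1$ and $w_j$ of $E_2$, and write $a_i=\partial F/\partial x_i$ and $b_j=\partial F/\partial w_j$. Differentiating Euler's relation one finds
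$$(d-1)\,dF=\sum x_i\,da_i+\sum w_j\,db_j .$$
The $a_i$ and $b_j$ form a transcendence basis of $K$, and the corresponding derivations commute with the trace. Hence
$$(d-1)\,d\rho(F)=\sum\rho(x_i)\,da_i+\sum\rho(w_j)\,db_j=\sum w_j\,db_j .$$
Therefore $\sum dw_j\wedge db_j=0$. The coefficient of $dw_j\wedge dx_i$ in this form is $\partial^2F/\partial w_j\partial x_i$. So $E=E_1\oplus E_2$ is a splitting.

For any splitting with $W\subset E_2'$, the field $K$ lies in the quotient field of the polynomial ring $R'$ generated by $E'_2$ and by the partial derivatives of $F'_1$. As $P$ is finite over $R'$, one has $R\subset R'$. Since $d-1\geq2$, this implies $E_2\subset E'_2$. Moreover $E_2$ determines $E_1$, as the smallest subspace in terms of which the derivatives of $F$ along $E_2^\perp$ can be written.

For our splitting we also have $R'\subset R$, hence $R=\C[a_i,w_j]$. The fibre over $0\in E$ of the normalization of $Z(F,W)$ is therefore the spectrum of
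$$R/(a_i,b_j)=\C[w_j]/(\partial F_2/\partial w_j).$$
The grading is induced by the action of $\C^*$ on $E\times W^\vee$ with weights $d-1$ and $1$. So $Z(F,W)$ determines the graded Jacobian ring of $F_2$. By \cite{Don}, Proposition 1.1, this ring determines $F_2$ up to linear equivalence.
\end{proof}

\section{Variations of Hodge structures over a product}\label{secthodge}

We recall two known results, in the form used below.

Let $\V$ be a polarized complex variation of Hodge structures on $U\times T$. In our applications it is a direct factor of a geometric one. By Deligne's semisimplicity theorem (\cite{Del}, 1.13, see also \cite{VZ2}, Section 3) there is a decomposition
\begin{equation}\label{tensor}
\V=\bigoplus_i\V_i\boxtimes\W_i ,
\end{equation}
with irreducible polarized variations $\V_i$ on $U$ and $\W_i$ on $T$. The Hodge structure on an irreducible local system is unique, up to a shift of the bidegrees.

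Let $\eta$ be the Higgs field of $\V$ in the direction $\partial_s$, that is the component of type $(-1,1)$ of the covariant derivative $\nabla_s$. It acts on the factors $\W_i$ only. So for fixed $s$ both $\eta$ and its adjoint are flat along $U$. The operator
\begin{equation}\label{defD}
D=\nabla_s-\eta
\end{equation}
on differentiable sections respects the Hodge decomposition, and it commutes with differentiation along $U$. In particular it preserves the sections which are holomorphic in $t$.

The formula (\ref{defD}) also defines an operator $D$ on every local system on $T$ which is isomorphic to a direct sum of copies of the $\W_i$. By Schur's lemma and by the uniqueness just mentioned, \emph{every morphism between such local systems commutes with $D$}.

The second result concerns a polarized variation on a punctured disc $j:\Delta^*\to\Delta$, with quasi-unipotent monodromy. Write $\sV$ for the flat bundle, $\Fil_\bullet$ for the increasing Hodge filtration, and $\sV^{>-1}$ for Deligne's extension with residues in $(-1,0]$. By \cite{Sa1}, Sections 3.2 and 5.1, a polarizable Hodge module on $\Delta$ extending $\sV$ is, as a filtered $\mathcal D$-module, the direct sum of one supported at the origin and of the minimal extension $\sN$. The latter carries the filtration
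\begin{equation}\label{saito}
\Fil_q\sN=\sum_{i\geq0}\partial_t^i\big(\sV^{>-1}\cap j_*\Fil_{q-i}\sV\big).
\end{equation}

\section{Complete intersections of ample divisors}\label{sectample}

Let $\sE$ be locally free on $Y$, let the $\sM_j$ be invertible, and let $\sigma$ be a section of
$$\sB=\bigoplus_{j=1}^cS^{d_j}(\sE)\otimes\sM_j .$$
Assume that the zero scheme $X\subset\bP(\sE)$ of $\sigma$ is non-singular of codimension $c$, and that $f:X\to Y$ is smooth of relative dimension $n$ over $U$. For $t\in U$ an element $b$ of the fibre $\sB_t$ is a first order deformation of the equations of $X_t$. Its Kodaira--Spencer class gives an endomorphism $\theta(b)$ of type $(-1,1)$ of $\bigoplus_{p+q=n}H^{p,q}(X_t)$.

\begin{proposition}\label{trace}
Let $\zeta$ be a flat endomorphism of $R^nf_*\C|_U$ of type $(1,-1)$. Then $b\mapsto{\rm tr}(\zeta\circ\theta(b))$ extends to a homomorphism $\sB\to\sO_Y$.
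\end{proposition}

\begin{proof}
Let $B$ be the total space of $\sB$, and $h:\sX\to B$ the universal zero scheme. The morphism $h$ is projective, and $\sX$ is non-singular, being a vector bundle over $\bP(\sE)$. By \cite{Sa1}, 5.3.1, the direct image of $\sO_\sX$ in the middle degree underlies a polarizable Hodge module. Let $\sN_B$ be its direct factor with strict support $B$.

The characteristic variety of $\sN_B$ consists of covectors whose pullback under $h$ vanishes at some point. The assumption on $X$ says that $\sigma:Y\to B$ is transversal to $h$, so $\sigma$ is non-characteristic. Hence $\sN=\sigma^*\sN_B$, with the filtration $\sigma^*\Fil_\bullet$, underlies a polarizable Hodge module on $Y$ (see \cite{Sa2}, 2.25, or \cite{Sc2}). It extends $R^nf_*\C|_U$.

Vector fields on $B$ act $\sO_B$-linearly on ${\rm gr}^{\Fil}\sN_B$. Restricting the vertical ones to $\sigma(Y)$, one obtains an action of $\sB$ on the locally free sheaf of finite rank
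$$\sL=({\rm gr}^{\Fil}\sN)/\text{torsion}.$$
Over $U$ this action is $\theta$. On the other hand $\zeta$ respects $\sV^{>-1}$. By (\ref{saito}) it extends to the minimal extension and maps $\Fil_q$ to $\Fil_{q-1}$. So $\zeta$ acts on $\sL$ as well, and the trace on $\sL$ is the extension asked for.
\end{proof}

\begin{proof}[Proof of \ref{ample}]
The infinitesimal Torelli theorem holds for the fibres, by \cite{Gri} for hypersurfaces and by \cite{Fle} in general. So the kernel of $\theta$ consists of those first order deformations which come from changes of coordinates and of generators of the ideal. In particular $\theta$ has constant rank on the space of non-singular complete intersections of the given degrees.

Let $\V$ be the middle cohomology of the family over $U\times T$. It is sufficient to show that $\eta=0$. If not, let $s$ be a local coordinate at $0\in T$ and write the Higgs field as $\eta=s^k\eta'$, with $\eta'$ holomorphic and not identically zero on $U\times\{0\}$. By (\ref{tensor}) the restriction $\eta_0$ of $\eta'$ to $U\times\{0\}$ is flat, and so is its adjoint $\zeta$.

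Everywhere $\eta$ lies in the image of $\theta$, and this image is a subbundle. Hence for $t\in U$ one has $\eta_0=\theta(b)$ for some $b\in\sB_t$, and
$${\rm tr}(\zeta\circ\theta(b))=\|\eta_0\|^2>0 .$$
So \ref{trace} gives a non-zero map $\sB\to\sO_Y$. However, the ampleness of the divisors implies that each $S^{d_j}(\sE)\otimes\sM_j$ is ample, a contradiction.
\end{proof}

\begin{addendum}\label{cubic}
Let $(\sE,\sM,F)$ on $Y\times T$ define an ample regular family of cubic surfaces over $(Y,S)$ for each $s\in T$. Then $\varphi_s$ does not depend on $s$.
\end{addendum}

\begin{proof}
As in \ref{assume}, a), we may assume that $\sM$ is trivial. We repeat the last proof for the cubic threefolds $F+w^3=0$ in $\bP(\sE\oplus\sO)$. Now $\eta_0$ lies in the image of the ample direct factor $S^3(\sE)$ of $\sB$, and again $\eta=0$. The Jacobian ring of $F$ injects into the one of $F+w^3$, so the Kodaira--Spencer class of the surfaces in the direction $\partial_s$ is zero.
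\end{proof}

\section{A connection on the sheaf of linear forms}\label{sectconn}

We return to Theorem \ref{structure} and to the Assumptions \ref{assume}. By a \emph{connection along $T$} we mean an operator $\delta:\sE\to\sE$ with $\delta(a\ell)=\partial_s(a)\ell+a\,\delta\ell$. The aim of this section is the following statement. Its proof uses neither nefness nor $d$-determinacy.

\begin{proposition}\label{connection}
After shrinking $T$, there is an algebraic connection $\delta$ along $T$, defined on all of $Y\times T$, such that for each section $p$ in \ref{assume}, c), and for each local section $\ell$ of $\sE$
\begin{equation}\label{parallel}
(\delta\ell)(p)=\partial_s(\ell(p)).
\end{equation}
\end{proposition}

Consider over $U\times T$ the family of affine hypersurfaces $(F=1)\subset\sE^\vee$. Trivialize $\sE$ locally, and let $\Omega$ be the contraction of the standard volume form with the Euler vector field. For a form $h$ of degree $k\in\{0,1\}$ let $\omega_h$ be the class of $h\cdot\Omega$ in $H^{N-1}((F=1),\C)$, and put
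$$\beta=\frac{N+k}{d}.$$
These classes lie in one eigenspace $\V^{(k)}$ for the action of the $d$-th roots of unity. For $\beta\notin\Z$ it is an eigenspace in the primitive cohomology of the cyclic covering $(w^d=F)$. For $\beta\in\Z$ it is the primitive cohomology of $(F=0)$. In both cases $\V^{(k)}$ is a polarized complex variation of Hodge structures.

Over $U$ the next lemma is due to Griffiths \cite{Gri}. For the relation between residues and Hodge modules compare \cite{Sc1}.

\begin{lemma}\label{lattice}
Fix $s\in T$. The map $h\mapsto\omega_h$ identifies $S^k(\sE)\otimes\det(\sE)$ over $U$ with the smallest non-zero step of the Hodge filtration of $\V^{(k)}$. Near $y\in S$ the class $\omega_h$ lies in $\sV^{>-1}$ if and only if $h$ is regular at $y$.
\end{lemma}

\begin{proof}
Let $\pi:\bP^{N-1}\times\Delta\to\Delta$ be the projective bundle over a small disc. Let $\sK$ be the $\mathcal D$-module of homogeneous expressions $h\cdot F^{-\beta'}$ of degree zero, with $\beta'\in\beta+\Z$. For $\beta\in\Z$ this is $\sO(*X)$. Otherwise it is a direct factor of the direct image of the structure sheaf of the cyclic covering, which is non-singular. Since $X$ is non-singular, the Hodge filtration of $\sK$ is the filtration by pole order, with steps $\sO(d\beta')\cdot F^{-\beta'}$ for $\beta'>0$.

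Let $\sN$ be the direct image of $\sK$ which extends $\V^{(k)}$. The steps of the filtered relative de Rham complex of $\sK$ consist of sheaves $\Omega^q_\pi(m)$ with $m>0$. By Bott's formula they have no higher direct images. Saito's strictness theorem (\cite{Sa1}, 5.3.1, and \cite{Sa2}, 2.14) therefore shows that the steps of the Hodge filtration of $\sN$ are the cokernels of
$$\pi_*\Omega_\pi^{N-2}(d\beta'-d)\to\pi_*\Omega_\pi^{N-1}(d\beta')=S^{d\beta'-N}(\sE)\otimes\det(\sE).$$
For $\beta'<\beta$ the right hand side is zero. For $\beta'=\beta$ the left hand side is zero, because $N+k-d\leq N-2$. So the first non-zero step is the free module $S^k(\sE)\otimes\det(\sE)$.

The module $\sN$ is pure. For $\beta\notin\Z$ this holds since $\sK$ is pure. For $\beta\in\Z$ the residue embeds $\sN$ in a direct image of $\sO_X$. Being torsion free, the first step has no component in the direct factor supported at $y$. By (\ref{saito}) it is the intersection of $\sV^{>-1}$ with the first step on $\Delta^*$.
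\end{proof}

The operator $D$ from (\ref{defD}) respects the first step of the Hodge filtration. We define $D_k$ by $D\omega_h=\omega_{D_kh}$, and for a section $\ell$ of $\sE$ we put
$$D\ell=D_1\ell-\ell\cdot D_0(1).$$
This is the induced operator on $\sE={\mathcal Hom}(\det(\sE),\sE\otimes\det(\sE))$, so it does not depend on the trivialization. It satisfies the Leibniz rule for $\partial_s$. If $\ell$ is holomorphic, $D\ell$ is holomorphic in $t$, though perhaps not in $s$.

\begin{corollary}\label{regular}
If $h$ is holomorphic near $(y,s)\in S\times T$, then the restriction of $D_kh$ to $Y\times\{s\}$ is regular at $y$.
\end{corollary}

\begin{proof}
Write $\omega_h$ in terms of (\ref{tensor}), using bases of the Deligne extensions $\sV_i^{>-1}$ and flat bases of the $\W_i$. By \ref{lattice} the coefficients have no pole at $t=0$ for any value of $s$, hence they are holomorphic. Since $D$ acts on these coefficients by $\partial_s$ and by matrices depending only on $s$, the class $D\omega_h$ lies again in $\sV^{>-1}$. Now apply \ref{lattice} once more.
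\end{proof}

Next we need some facts on an isolated singularity $\psi:(\C^{N-1},0)\to(\C,0)$. Let $H$ be the middle cohomology of its Milnor fibre, $2\pi i\nu$ the logarithm of the unipotent part of the monodromy (with the appropriate sign), and $\alpha>0$ the minimal exponent. For a holomorphic germ $a$ the class of $a\,du/d\psi$ on $(\psi=c)$ has an expansion
\begin{equation}\label{expansion}
\Big[\frac{a\,du}{d\psi}\Big](c)=a(0)\cdot c^{\alpha-1+\nu}A+\text{terms with larger exponents}.
\end{equation}
Here $A\in H$ is non-zero and independent of $a$. The expansion is due to Malgrange and Varchenko (see \cite{Var}). That the leading term only depends on $a(0)$ expresses the fact that the minimal exponent has multiplicity one (\cite{Sa3}, 3.11).

By the semicontinuity of the spectrum \cite{Ste}, $\alpha$ is constant in families with constant Milnor number. Moreover, for a point of a projective hypersurface of degree $d$ with isolated singularities,
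\begin{equation}\label{alpha}
\alpha\geq\frac{N-1}{d}.
\end{equation}
In fact, in a general affine chart the equation is a deformation, by terms of lower degree, of a non-singular form of degree $d$ in $N-1$ variables.

\begin{lemma}\label{points}
For $p$ as in \ref{assume}, c), and for $\ell$ holomorphic one has $(D\ell)(p)=\partial_s(\ell(p))$.
\end{lemma}

\begin{proof}
By (\ref{local}) and the implicit function theorem
$$F(1,u;t,s)=(t-\psi(u,s))\cdot e(u,t,s),\qquad e(0,0,s)=1 .$$
The germ $\psi(\cdot,s)$ is the function $t$ on $X$ at the point given by $p$. Its Milnor number is constant. So the groups $H$ form a local system $\bH$ on $T$, the endomorphism $\nu$ is flat, and $\alpha$ is constant.

For small $t\neq0$ let $\kappa$ be the loop in the $c$-plane which runs from $0$ straight towards $t$, goes once around $t$, and returns to $0$. A vanishing cycle of $\psi$, moved along $\kappa$, sweeps out a cycle of dimension $N-1$ in the $u$-space, since it shrinks to a point at both ends. We lift this cycle to $(F=1)$ by
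$$u\mapsto F(1,u;t,s)^{-1/d}\cdot(1,u),$$
starting with the branch $t^{-1/d}$. The lift is again a cycle. Its class varies continuously with $t$, with $s$ and with the choice of coordinates in which $p=(1,0,\ldots,0)$, and these choices form a connected set. By duality we obtain, for $k=0$ and $k=1$, morphisms of local systems on $T$
$$r_k:\bigoplus_i\{\text{multivalued flat sections of }\V_i\text{ near }y\}\otimes\W_i\to\bH ,$$
where the left hand side comes from the decomposition (\ref{tensor}) of $\V^{(k)}$.

On the lifted cycle $h\cdot\Omega=h(1,u)\,F(1,u)^{-\beta}du$. Hence, with suitable orientations,
$$r_k(\omega_h)=\int_\kappa(t-c)^{-\beta}\Big[\frac{h(1,u)\,e^{-\beta}du}{d\psi}\Big](c)\,dc .$$
By Euler's beta integral, for ${\rm Re}(a)>0$,
$$\int_\kappa(t-c)^{-\beta}c^{a-1}dc=t^{a-\beta}K_\beta(a),\qquad
K_\beta(a)=C_\beta\cdot\frac{\Gamma(a)}{\Gamma(\beta)\,\Gamma(a+1-\beta)},$$
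with a constant $C_\beta\neq0$. The inequality (\ref{alpha}) gives $\alpha+1-\beta\geq1-2/d>0$. So $K_\beta(\alpha+\nu)$ is an automorphism of $\bH$.

Let $h$ be regular at $y$. Then $r_k(\omega_h)$ is a convergent series in the functions $t^a(\log t)^j$. By (\ref{expansion}) the coefficient of $t^{\alpha-\beta}$ is
\begin{equation}\label{leading}
h(p)\cdot K_\beta(\alpha+\nu)A .
\end{equation}

Let $\bH'\subset\bH$ be the sum of all local subsystems isomorphic to one of the $\W_i$ occurring in $\V^{(0)}$ or $\V^{(1)}$. It contains the images of $r_0$ and $r_1$, and it is stable under all endomorphisms of $\bH$. By (\ref{leading}), $A$ is a holomorphic section of $\bH'\otimes\sO_T$, without zeros.

As explained in Section \ref{secthodge}, $D$ is defined on $\bH'$, and it commutes with $r_k$ and with $K_\beta(\alpha+\nu)$. So the series $r_k(\omega_{D_kh})$ is obtained from $r_k(\omega_h)$ by applying $D$ to the coefficients. By \ref{regular} the formula (\ref{leading}) applies to both series, and
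$$D(h(p)\cdot A)=(D_kh)(p)\cdot A .$$
For $h=1$ this says that $DA=(D_0(1))(p)\cdot A$. For $h=\ell$ one then finds
$$\partial_s(\ell(p))=(D_1\ell)(p)-\ell(p)\cdot(D_0(1))(p)=(D\ell)(p).\qedhere$$
\end{proof}

\begin{proof}[Proof of \ref{connection}]
The first order operators on $\sE$ whose symbol is a function times $\partial_s$ form a locally free sheaf $\mathcal A$ on $Y\times T$, an extension of $\sO$ by ${\mathcal End}(\sE)$. After shrinking $T$, the sheaf $pr_{2*}{\mathcal A}$ is free and compatible with base change. For a section of this sheaf, to have symbol $\partial_s$ and to satisfy (\ref{parallel}) is a finite system of inhomogeneous linear equations with coefficients in $\sO(T)$. By \ref{regular} and \ref{points} the operator $D$ solves this system at every point $s\in T$. Hence there is a solution over the function field of $T$.
\end{proof}

\section{The Legendre transform}\label{sectleg}

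Let $\delta$ be as in \ref{connection}, and shrink $T$ such that \ref{bertini} holds for all $p$. Put
$$G=\delta F\in H^0(Y\times T,S^d(\sE)).$$
We write $\gamma:\sE^\vee\to\sE$ for the fibrewise gradient map of $F$. It is finite over $U$. Over $S$ it is not, since some points of its fibres go to infinity in the direction of the singular points. Nevertheless $G$ stays bounded on these fibres.

\begin{claim}\label{bounded}
Fix $s\in T$ and $y\in S$. For $t$ near $0$ the function $G$ is bounded on the set of all $(z,t)$ with $|\gamma(z,t)|\leq1$.
\end{claim}

\begin{proof}
Otherwise there is a sequence of such points with $t\to0$ and $|G|\to\infty$. Then $|z|\to\infty$, and after passing to a subsequence the lines $\C z$ converge to a singular point of the fibre. In the coordinates (\ref{local}) we can write $z=\lambda\cdot(1,u)$, with $\lambda\to\infty$ and $u\to0$.

The gradient of $F$ at $(1,u)$ is $O(|\lambda|^{1-d})$. Using Euler's relation as well, we get
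$$dg+t\,d\tau=O(|\lambda|^{1-d})\qquad\text{and}\qquad g+t\tau=O(|\lambda|^{1-d}).$$
Since $\tau\to1$ and since $g=O(|u||dg|)$ by \ref{bertini}, this gives
$$|dg|=O(|\lambda|^{1-d}+|t|)\qquad\text{and}\qquad|t|=O(|\lambda|^{1-d}+|u||dg|).$$
As $u\to0$, and as the singular point is $d$-determined, it follows that
\begin{equation}\label{sizes}
|t|+|dg|=O(|\lambda|^{1-d})\qquad\text{and}\qquad|u|=O(|\lambda|^{-1}).
\end{equation}

In our trivialization $\delta=\partial_s+\Lambda$ for a holomorphic matrix $\Lambda$. By (\ref{parallel}) the transpose $\Lambda^\vee$ kills $(1,0,\ldots,0)$ at $t=0$. Now
$$G(z,t)=\lambda^d\,(\partial_sg+t\,\partial_s\tau)+\langle\gamma(z,t),\Lambda^\vee z\rangle .$$
Here $\partial_sg=O(|u||dg|)$ by \ref{bertini}. The normalization $\tau(0,0,s)=1$ gives $\partial_s\tau=O(|u|+|t|)$. Finally $\Lambda^\vee z=O(|\lambda|(|u|+|t|))$. By (\ref{sizes}) all three terms are bounded, a contradiction.
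\end{proof}

\begin{claim}\label{invariant}
For $(t,s)\in U\times T$ and $\ell\in\sE_{t,s}$, the set of values of $G$ on $\gamma^{-1}(\ell)$ only depends on the image of $\ell$ in $\sE_0$.
\end{claim}

\begin{proof}
Fix $s$. Over $U$ the morphism $\gamma$ is finite and flat. The coefficients of the characteristic polynomial of $G$ with respect to $\gamma$ are homogeneous polynomial functions on $\sE$, hence sections over $U$ of certain sheaves $S^m(\sE^\vee)$. Their values at $\ell$ are the elementary symmetric functions of the values of $G$ on $\gamma^{-1}(\ell)$. By \ref{bounded} they extend to $Y$.

The quotient $S^m(\sE^\vee)/S^m(\sE_0^\vee)$ has a filtration with graded pieces
$$S^j(\sE_+^\vee)\otimes S^{m-j}(\sE_0^\vee),\qquad j>0 .$$
These are duals of ample sheaves, so they have no sections. Hence all the coefficients lie in the subsheaves $S^m(\sE_0^\vee)$.
\end{proof}

\begin{proof}[Proof of \ref{structure}]
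For $(t,s)\in U\times T$ we apply Proposition \ref{gradient} to $F$ and to the fibre $W$ of $\sE_+$. We obtain a splitting
$$\sE_{t,s}=E_1\oplus E_2,\qquad F=F_1+F_2,\qquad W\subset E_2 .$$
It is characterized by constructible conditions. So on a dense open subset of $U\times T$ the spaces $E_1$ and $E_2$ are the fibres of algebraic subbundles.

\medskip
\noindent\emph{The class of $F_2$ does not depend on $s$.}
Fix $t\in U$. The connection $\delta$ respects $\sE_+$, because on $Y\times\{s\}$ there are no non-zero maps from $\sE_+$ to $\sE_0$. Over a small disc in $T$ we trivialize $\sE|_{\{t\}\times T}$ by horizontal sections. Then $W\subset E$ is a constant pair of vector spaces, and $G=\partial_sF$.

Let $z(\ell,s)$ be a local inverse of $\gamma$, at a point where $\gamma$ is \'etale. The Legendre transform
$$\Phi(\ell,s)=\ell(z(\ell,s))-F(z(\ell,s),s)$$
satisfies
$$\partial_s\Phi=-G(z(\ell,s),s)\qquad\text{and}\qquad\partial_w\Phi=w(z(\ell,s)),$$
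where $\partial_w$ is the derivative with respect to $\ell$ in the direction $w\in E$. For $w\in W$ Claim \ref{invariant} implies that $\partial_w\partial_s\Phi=0$. So $w(z(\ell,s))$ does not depend on $s$.

Hence for nearby values of $s$ the irreducible $N$-dimensional varieties $Z(F,W)\subset E\times W^\vee$ contain the same $N$-dimensional analytic graph, and they coincide. By \ref{gradient} the class of $F_2$ is locally constant on $T$, hence constant.

\medskip
\noindent\emph{The class of $F_1$ does not depend on $t$.}
Fix a general $s\in T$, and let $\bar F$ be the image of $F$ in $H^0(Y,S^d(\sE_0))$. The semistable bundles of degree zero on $Y$ form a Tannakian category, and each point of $Y$ defines a fibre functor. On the subcategory generated by $\sE_0$ any two fibre functors over $\C$ are isomorphic (\cite{DM}, Theorem 3.2). So the forms $\bar F_t$ are all linearly equivalent, and in any local trivialization $\partial_t\bar F$ lies in the Jacobian ideal of $\bar F$.

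Near a general $t$ choose bases $x$ of $E_1$ and $\bar w$ of $E_2/W$, depending holomorphically on $t$. Then $\bar F=F_1(x)+\bar F_2(\bar w)$. Putting $\bar w=0$, one finds that $\partial_tF_1$ lies in the Jacobian ideal of $F_1$. So the class of $F_1$ is constant on a dense open subset of $U\times\{s\}$.

\medskip
Finally $E_2\neq0$, since $\sE_+\neq0$. If $E_1$ were zero at the general point, or if the class of $F_1$ did not vary with $s$, the morphism $U\times T\to M_{d,n}$ would factor through $U$. This is excluded by assumption.
\end{proof}

The condition on the singular points was only used for the bound on $|u|$ in (\ref{sizes}). Nefness entered through the filtration in \ref{assume}, b). Both conditions may well be superfluous.

\begin{problem}\label{problem}
Does every non-isotrivial and non-rigid smooth family of hypersurfaces over a curve have a constant summand?
\end{problem}

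\end{document}
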